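\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Sharp error terms for anti-Ramsey numbers of hypergraph expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_F^r$ be the $r$-uniform expansion of a $k$-graph $F$, and let $F_-$ consist of the one-edge deletions of $F$. Liu and Song proved a removal-type theorem which gives $\ar(n,H_F^r)=\ex(n,H_{F_-}^r)+O(n^k)$. We show that the optimal exponent in their removal theorem is $\max\{2k-r,0\}$ for all $r>k\ge2$. Our main result is that, for $k\ge3$, this exponent is optimal for the anti-Ramsey number itself: whenever $k<r<2k$, there is a single $k$-graph $F$ with $\ar(n,H_F^r)-\ex(n,H_{F_-}^r)=\Theta(n^{2k-r})$.
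\end{abstract}

\section{Introduction}\label{SEC:intro}
An $r$-graph $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. We write $|\cH|$ and $v(\cH)$ for its numbers of edges and vertices. Isolated vertices are disregarded when we speak of copies. The \textbf{Tur\'an number} $\ex(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph with no copy of a member of $\mathcal F$. An edge-colored $r$-graph is \textbf{rainbow} if its edges have distinct colors. The \textbf{anti-Ramsey number} $\ar(n,F)$ is the least $m$ for which every coloring of $K_n^r$ that uses at least $m$ colors has a rainbow copy of $F$.

Put $F_-:=\{F-f\colon f\in F\}$. Erd\H{o}s--Simonovits--S\'os~\cite{ESS} connected the two parameters by showing that
\[
\ex(n,F_-)+2\le \ar(n,F)\le \ex(n,F_-)+o(n^r).
\]
For large $n$, the difference $\ar(n,F)-\ex(n,F_-)$ is bounded for complete graphs~\cite{ESS} and, more generally, for doubly edge-critical graphs~\cite{JP}.

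Let $r>k\ge2$. The \textbf{expansion} $H_F^r$ of a $k$-graph $F$, a notion going back to Mubayi~\cite{M}, arises by enlarging each edge of $F$ with $r-k$ vertices of its own. We call these the \textbf{expansion vertices}, and the vertices of $F$ the \textbf{core} vertices. A family is expanded member by member. The value of $\ar(n,H_F^r)$ is known for large $n$ for several classes of graphs $F$, including paths~\cite{TLY} and doubly edge-critical graphs of large chromatic number~\cite{LTY,LS}.

The best general result that we know of is due to Liu--Song~\cite{LS}. They proved that if a coloring of $K_n^r$ has no rainbow $H_F^r$, then each rainbow subgraph becomes $H_{F_-}^r$-free after the deletion of at most $(|F|-1)\,\ex(n,\mathrm{Split}(F))$ edges. Here $\mathrm{Split}(F)$ is a family of $k$-graphs formed by splitting vertices of $F$. Their bound is $O(n^k)$, and it has this order when, for instance, $F$ is a large complete $k$-graph. We determine the correct exponent.

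\subsection{The upper bound}
The error term in fact decreases as $r$ grows.

\begin{theorem}\label{THM:upper}
Let $r>k\ge2$, and let $F$ be a $k$-graph with at least two edges. Put $t:=\max\{2k-r,0\}$ and $v:=v(H_F^r)$, and let $n\ge2v$. If a coloring of $K_n^r$ has no rainbow $H_F^r$, then each of its rainbow subgraphs becomes $H_{F_-}^r$-free after the deletion of at most $(|F|-1)(\mathrm{e}v/k)^k\binom nt$ edges. In particular,
\[
\ar(n,H_F^r)\le \ex(n,H_{F_-}^r)+(|F|-1)\left(\frac{\mathrm{e}v}{k}\right)^k\binom nt+1.
\]
\end{theorem}

The short proof begins as in~\cite{LS} (see also~\cite[Lemma~2.2]{LTY}). It adds a random sampling step of the kind used for Bollob\'as' set-pair inequality~\cite{B}.

\subsection{The lower bounds}
The main result of the paper is that Theorem~\ref{THM:upper} is sharp even as a bound on the anti-Ramsey number.

\begin{theorem}\label{THM:lower}
Let $k\ge3$ and $k<r<2k$. There are a $k$-graph $F$ and a constant $c>0$ such that, for all sufficiently large $n$,
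\[
\ar(n,H_F^r)\ge \ex(n,H_{F_-}^r)+c\,n^{2k-r}.
\]
\end{theorem}

\begin{corollary}
Let $r>k\ge3$. The largest order of magnitude of $\ar(n,H_F^r)-\ex(n,H_{F_-}^r)$ over all $k$-graphs $F$ is $n^{\max\{2k-r,0\}}$. In particular, this difference is bounded for every $F$ if and only if $r\ge2k$.
\end{corollary}

The only pair with $2\le k<r<2k$ not covered by Theorem~\ref{THM:lower} is $(k,r)=(2,3)$. There we prove that the removal statement is sharp, but we do not determine the largest order of the difference.

\begin{proposition}\label{PROP:graph}
For every $n$, some coloring of $K_n^3$ has no rainbow $H_{K_5}^3$, but has a rainbow subgraph consisting of $\lfloor n/14\rfloor$ disjoint expansions of $K_5$ minus an edge.
\end{proposition}

Thus, whenever $t>0$, the number of deleted edges in Theorem~\ref{THM:upper} cannot be reduced to $o(n^t)$.

We prove Theorem~\ref{THM:lower} without computing either of the two numbers in it. We design $F$ so that every extremal $H_{F_-}^r$-free $r$-graph encodes $\Omega(n^{t})$ sets of size $k+1$, any two sharing fewer than $t$ vertices. Each of these sets then supports one additional color. The encoding is enforced by a finite list of forbidden configurations, which we merge into one $k$-graph by a graph with prescribed colorings, in the spirit of Greenwell--Lov\'asz~\cite{GL} and M\"uller~\cite{Mu}. Products have been used to replace a finite family by one hypergraph in Tur\'an density problems by Li--Liu~\cite{LL} and Xiao--Yang~\cite{XY}. The exact statement for expansions that we need is proved here.

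Section~\ref{SEC:upper} contains the proofs of Theorem~\ref{THM:upper} and Proposition~\ref{PROP:graph}, and Section~\ref{SEC:lower} that of Theorem~\ref{THM:lower}.

\section{Proofs of Theorem~\ref{THM:upper} and Proposition~\ref{PROP:graph}}\label{SEC:upper}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
In the given rainbow subgraph, take a maximal family $Q_1,\dots,Q_m$ of edge-disjoint copies of members of $H_{F_-}^r$. Deleting their $(|F|-1)m$ edges destroys all such copies, so it suffices to bound $m$.

Let $e_i$ be a $k$-set in the position of the edge of $F$ missing from $Q_i$, and put $X_i:=V(Q_i)\setminus e_i$. Then $|X_i|\le v-r$. Every $r$-set that contains $e_i$ and avoids $X_i$ completes $Q_i$ to a copy of $H_F^r$, so its color occurs on $Q_i$.

Form a set $R$ by including each vertex independently with probability $k/v$. Call $i$ \textbf{selected} if $e_i\subseteq R$ and $X_i\cap R=\emptyset$. This has probability at least $(k/v)^k(1-k/v)^{v-k}\ge(k/\mathrm{e}v)^k$.

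Suppose that $i\ne j$ are selected and $|e_i\cap e_j|\ge t$. Then $e_i\cup e_j$ has at most $r$ vertices and avoids $X_i\cup X_j$. Since $n\ge2v$, it extends to an $r$-set avoiding $X_i\cup X_j$. The color of this set occurs on both $Q_i$ and $Q_j$, which is impossible. Hence each $t$-set lies in at most one selected $e_i$, and at most $\binom nt$ indices are selected. Taking expectations gives $m\le(\mathrm{e}v/k)^k\binom nt$.

For the last assertion, apply this to a subgraph with one edge of each color.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:graph}]
Split the vertices into $\lfloor n/14\rfloor$ parts of size $14$ and some singletons. In the $i$th large part, fix a graph $K_5$, two of its edges $e_i,g_i$, and an expansion $Q_i$ of $K_5-e_i$. Give color $c_i$ to all triples containing $e_i$ or $g_i$. Give private colors to the other eight edges of each $Q_i$, and color $0$ to all remaining triples. Then $\bigcup_iQ_i$ is rainbow.

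Suppose that there is a rainbow $H_{K_5}^3$, and that its core meets $j$ parts. For $j=2,3,4,5$, at least $4,7,9,10$ core pairs, respectively, join different parts. Their triples have color $0$, or color $c_i$ for a part meeting the core. Only $j+1$ colors are available, so $j=1$, and the core lies in one part, say the $i$th.

The triples containing a given expansion vertex of $Q_i$ and a second vertex of this part have at most three colors. Such a vertex cannot be in the core, where degrees are four. So the core contains both $e_i$ and $g_i$, and the color $c_i$ is repeated, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{THM:lower}}\label{SEC:lower}
Fix $k\ge3$ and $k<r<2k$, and put $t:=2k-r$. We abbreviate $H_P^r$ to $P^+$, and likewise for families. A $k$-set is \textbf{$\kappa$-heavy} in an $n$-vertex $r$-graph if it lies in more than $\kappa n^{r-k-1}$ edges. It then extends to an edge avoiding any $\kappa$ prescribed other vertices, so heavy sets can be expanded greedily.

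We use the following known results. Here $K_{\ell+1}[s]$ is the complete $(\ell+1)$-partite graph with parts of size $s$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:box} (Erd\H{o}s~\cite{E64}) For fixed $d,s,\delta>0$ and large $|V|$, every subset of $V^d$ of size at least $\delta|V|^d$ contains a product of $d$ disjoint $s$-sets.
\item\label{T:EFR} (Erd\H{o}s--Frankl--R\"odl~\cite{EFR}) For fixed $\ell,s$, a $K_{\ell+1}[s]$-free graph on $n$ vertices can be made $K_{\ell+1}$-free by deleting $o(n^2)$ edges.
\item\label{T:FR} (Fisher--Ryan~\cite{FR}) For real $x\ge0$, a $K_{\ell+1}$-free graph with $\binom\ell2x^2$ edges has at most $\binom\ell rx^r$ copies of $K_r$.
\item\label{T:Fur} (F\"uredi~\cite{F}) An $n$-vertex $K_{\ell+1}$-free graph with $\ex(n,K_{\ell+1})-z$ edges can be made $\ell$-partite by deleting at most $z$ edges.
\item\label{T:GL} (Greenwell--Lov\'asz~\cite{GL}) Let $\ell\ge3$, and join two elements of $[\ell]^d$ if they differ in every coordinate. Every proper $\ell$-coloring of this graph is a coordinate projection followed by a permutation of $[\ell]$.
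\end{enumerate}

\subsection{A reduction to labelled hypergraphs}
A \textbf{labelling} of a set is a map from it to $[\ell]$. The \textbf{type} of a subset is the multiset of its labels. A subset or type is \textbf{transversal} if no label is repeated. Containment of labelled $k$-graphs respects labels. In a \textbf{labelled copy} of $P^+$, the core vertices have the labels prescribed by $P$, and the expansion vertices have arbitrary labels.

Fix an integer $L$ and a $k$-graph $N$ on $[\ell_0]$ without isolated vertices. Labels larger than $\ell_0$, and vertices carrying them, are \textbf{ordinary}. Two vertices $x,y$ of a labelled $k$-graph are \textbf{joined} if there are $L$ edges $\{x,y\}\cup W$ in which the sets $W$ are disjoint and consist of ordinary vertices.

A \textbf{scheme} consists of a collection of types of size $k$, called \textbf{free}, and two families $\cP,\cQ$ of nonempty labelled $k$-graphs on at most $L$ vertices, subject to the following conditions. A $k$-set is called free if its type is.
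\begin{enumerate}[label=(S\arabic*)]
\item\label{S:free} A transversal type is free if and only if it is not in $N$. A type whose labels are all equal is not free.
\item\label{S:sym} Every permutation of $[\ell]$ that preserves $N$ preserves $\cP$ and $\cQ$.
\item\label{S:edges} Members of $\cP$ have no free edges. Each member of $\cQ$ has at least two non-free edges, and its free edges contain no ordinary vertex.
\item\label{S:box} For each non-free type, the complete $k$-partite $k$-graph of that type with parts of size $L$ contains a member of $\cP$. Each non-transversal single edge with only ordinary vertices belongs to $\cP$.
\item\label{S:join} In a $\cP$-free labelled $k$-graph, no vertex is joined to more than $k$ vertices of its own label.
\end{enumerate}
A labelled $r$-graph is \textbf{admissible} if it has no labelled copy of $P^+$ with $P\in\cP$, and none of $(Q-f)^+$ with $f\in Q\in\cQ$. On a labelled vertex set, let $\cD$ consist of the $r$-sets all of whose $k$-subsets are free. By~\ref{S:edges}, $\cD$ is admissible.

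\begin{lemma}\label{LEM:reduction}
Fix $N$, $L$ and $\eps>0$, and let $\ell$ be sufficiently large. For every scheme there is a $k$-graph $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every labelling of $V(F)$ and every $f\in F$, either $F-f$ contains a member of $\cP$ or $F$ contains a member of $\cQ$. In particular, admissible $r$-graphs are $F_-^+$-free.
\item For large $n$, every $F_-^+$-free $r$-graph with $n$ vertices and $\ex(n,F_-^+)$ edges has a labelling that makes it admissible and uses each label $(1\pm\eps)n/\ell$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, constants in $O(\cdot)$ depend only on $k,r,N,L$, and \emph{not} on $\ell$. The word ``bounded'' means independent of $n$, and $o(\cdot)$ refers to $n\to\infty$.

\medskip
\textbf{Step 1: the construction of $F$.}
Let $T_1$ be the complete $k$-graph on $2+kL(\ell_0+1)$ vertices, two of which are its roots. Put $q:=L+(k+1)\ell_0$. Define a $k$-graph $T$ with roots $x,y$ as follows. Take disjoint $(k-2)$-sets $W_1,\dots,W_q$ and the edges $\{x,y\}\cup W_i$. On every two vertices from different sets $W_i$, root a private copy of $T_1$.

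\begin{claim}\label{CL:test}
In a $\cP$-free labelled $k$-graph, the roots of every copy of $T$ are joined.
\end{claim}
\begin{proof}
By~\ref{S:free} and~\ref{S:box}, a copy of $T_1$ has fewer than $kL$ vertices of each label. So at least $kL$ of its non-roots are ordinary, and its roots are joined. In a copy of $T$, pick a non-ordinary vertex from each $W_i$ that has one. These vertices are pairwise joined, so by~\ref{S:join} there are at most $(k+1)\ell_0$ of them. Hence at least $L$ of the sets $W_i$ are entirely ordinary.
\end{proof}

Let $N_1=N,N_2,\dots,N_g$ be the distinct images of $N$ under permutations of $[\ell]$. Let $\cP_i,\cQ_i$ be the corresponding images of $\cP,\cQ$, which are well defined by~\ref{S:sym}. Put
\[
\cM_i:=\cQ_i\cup\{P\sqcup P'\colon P,P'\in\cP_i\},
\]
where $\sqcup$ denotes vertex-disjoint union. Let $F_0$ be the disjoint union, over all $i\in[g]$ and $M\in\cM_i$, of an unlabelled copy of $M$, and put $X:=V(F_0)$. Let $\Phi$ be the set of labellings of $X$ under which $F_0$ contains a member of every $\cM_i$. This set is nonempty and closed under permutations of $[\ell]$.

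By~\cite{E59}, there is a graph $R$ of girth at least $7$ that is minimal subject to not being $\ell$-colorable. Fix an edge $uu'$ of $R$. Then $R-uu'$ has a proper $\ell$-coloring, and all such colorings give $u$ and $u'$ the same color.

Start with the graph on $[\ell]^\Phi$ from~\ref{T:GL}. For each $x\in X$, attach a private copy $R_x$ of $R-uu'$, identifying $u$ with $x$ and $u'$ with $x^*:=(\phi(x))_{\phi\in\Phi}$. Call the result $\Theta_0$. By~\ref{T:GL}, the restrictions to $X$ of the proper $\ell$-colorings of $\Theta_0$ are exactly the members of $\Phi$. Obtain $\Theta$ by replacing each vertex of $\Theta_0$ outside $X$ with $k\ell+1$ independent twins. Finally, obtain $F$ from $F_0$ by rooting two private copies of $T$ on the ends of each edge of $\Theta$.

To prove (a), suppose that $F-f$ is $\cP$-free under some labelling. By Claim~\ref{CL:test}, the ends of each edge of $\Theta$ are joined in $F-f$. Keep the labels on $X$, and give each other vertex of $\Theta_0$ a label carried by at least $k+1$ of its twins. Since $X$ is independent in $\Theta_0$, this is a proper coloring by~\ref{S:join}. Thus $F_0$ contains a member of $\cM_1$. This member is not of the form $P\sqcup P'$, because $f$ would miss $P$ or $P'$. So it belongs to $\cQ$.

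\medskip
\textbf{Step 2: an auxiliary graph.}
We turn to (b). Let $\pi:=\lim_{n\to\infty}\ex(n,F_-^+)/\binom nr$. Applying (a) to $\cD$ on a balanced labelling, and using $k\ge3$, we get
\begin{equation}\label{eq:pi}
\pi\ge\frac{r!}{\ell^r}\binom\ell r-O(\ell^{-3})>\mu:=1-\frac{\binom r2+0.1}{\ell}.
\end{equation}
Let $\cH_0$ be an extremal $F_-^+$-free $r$-graph on $n_0$ vertices. As long as the current $r$-graph has, say, $j$ vertices and a vertex of degree less than $\mu\binom{j-1}{r-1}$, delete such a vertex. Let $\cH$ be the result, and put $n:=v(\cH)$. Then
\[
|\cH_0|-\mu\left(\binom{n_0}r-\binom nr\right)\le|\cH|\le\pi\binom nr+o(n_0^r).
\]
Hence $n=(1-o(1))n_0$ and $|\cH|=(\pi+o(1))\binom nr$. We first label $\cH$, and at the end show that $\cH=\cH_0$.

The minimum degree of $\cH$ is at least $\mu\binom{n-1}{r-1}$. So a random set of $O(1)$ vertices spans a complete $r$-graph with probability $1-O(1/\ell)$, even if one of its vertices is prescribed. In particular,
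\begin{equation}\label{eq:anywhere}
\text{any $\lceil n/2\rceil$ vertices span an unlabelled copy of $M^+$, for every $M\in\textstyle\bigcup_i\cM_i$.}
\end{equation}
Call two vertices \textbf{close} if at least half of the $v(T_1^+)$-sets containing them span complete $r$-graphs. By Markov's inequality, each vertex is close to all but $O(n/\ell)$ others. A close pair roots a copy of $T_1^+$ avoiding any bounded set of other vertices.

Let $\Gamma$ be the graph of those pairs which, for every set $Z$ of at most $v(F^+)$ other vertices, root a copy of $T^+$ in $\cH-Z$. Neighbors will always refer to $\Gamma$. Copies of $T^+$ can be added greedily on the edges of $\Gamma$. Therefore, to find a forbidden $(F-f)^+$ with $f\in F_0$, it is enough to find a copy of $(F_0-f)^+$ in $\cH$ and a copy of $\Theta$ in $\Gamma$ that agree on $X$ and are otherwise disjoint.

\begin{claim}\label{CL:weak}
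Each non-edge of $\Gamma$ lies in $O(\ell^{-2})n^{r-2}$ edges of $\cH$, and each vertex has $O(n/\ell)$ non-neighbors.
\end{claim}
\begin{proof}
Let $Z$ witness that $xy\notin\Gamma$, and put $\kappa:=2v(F^+)$. Take a maximal family of disjoint $(k-2)$-sets $W_i$ outside $Z\cup\{x,y\}$ such that each $\{x,y\}\cup W_i$ is $\kappa$-heavy and vertices from different $W_i$ are close. It has fewer than $q$ members, since otherwise we could build $T^+$ avoiding $Z$.

Let $S$ consist of $Z$, the sets $W_i$, and all vertices that fail to be close to some vertex of $\bigcup_iW_i$. Then $|S|=O(n/\ell)$, and no $k$-set $\{x,y\}\cup W$ with $W\cap S=\emptyset$ is heavy. Since $r>k$, an edge through $x,y$ with at most one further vertex in $S$ contains such a $k$-set. There are at most $\kappa n^{r-3}$ such edges, and at most $|S|^2n^{r-4}$ other edges through $x,y$. This proves the first assertion.

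In particular, at least half of the $r$-sets through a non-edge of $\Gamma$ are missing from $\cH$. The second assertion now follows from the minimum degree.
\end{proof}

\begin{claim}\label{CL:noclique}
For some bounded $s$, the graph $\Gamma$ is $K_{\ell+1}[s]$-free.
\end{claim}
\begin{proof}
Fix a copy of $F_0^+$ by~\eqref{eq:anywhere}, and suppose that $\Gamma$ contains $K_{\ell+1}[s]$ with $s$ large. For each $x\in X$, every vertex in the last part of $K_{\ell+1}[s]$ has at least $2n/3$ common neighbors with $x$. By the counting argument of K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}, we can therefore choose, for each $x$ in turn, a complete bipartite graph on unused vertices with $v(\Theta)$ vertices in that part and $v(\Theta)$ neighbors of $x$ outside $K_{\ell+1}[s]$.

By the girth of $R$, the vertices of $\Theta$ at distance one from $x$ form an independent set, as do those at distance two, and all of them come from $R_x-x^*$. Embed these two sets in the chosen bipartite graph, with the second in the last part. Embed the vertices at distance at least three from $X$ in the first $\ell$ parts, following a proper $\ell$-coloring of $\Theta$. This gives a copy of $F^+$ in $\cH$, a contradiction.
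\end{proof}

\textbf{Step 3: the labelling.}
By Claim~\ref{CL:weak}, all but $O(\ell^{-3})n^r$ edges of $\cH$ are cliques of $\Gamma$. By~\eqref{eq:pi}, Claim~\ref{CL:noclique} and~\ref{T:EFR}, some $K_{\ell+1}$-free subgraph of $\Gamma$ has at least $(1-O(\ell^{-3}))\binom\ell r(n/\ell)^r$ copies of $K_r$. By~\ref{T:FR} and~\ref{T:Fur}, there is a vertex partition $U_1,\dots,U_\ell$ with at least $(1-1/\ell-O(\ell^{-3}))n^2/2$ crossing edges of $\Gamma$. The number of all crossing pairs is $\frac12(1-1/\ell)n^2-\frac12\sum_i(|U_i|-n/\ell)^2$. Hence
\begin{equation}\label{eq:partition}
|U_i|=\frac n\ell+O(\ell^{-3/2})n\ \text{ for all $i$, and $\Gamma$ misses $O(\ell^{-3})n^2$ crossing pairs.}
\end{equation}
Call a vertex \textbf{typical} if it has at most $0.1n/\ell$ non-neighbors outside its part. Only $O(\ell^{-2})n$ vertices are not typical. Remove them from the sets $U_i$, which preserves~\eqref{eq:partition}.

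Call a vertex \textbf{good} if it has at most $1.2n/\ell$ non-neighbors. Typical vertices are good. Give each good vertex a label $i$ such that it has at most $0.6n/\ell$ non-neighbors in each $U_j$ with $j\ne i$, using label $i$ on all of $U_i$. Label the other vertices arbitrarily. A \textbf{good copy} is a labelled copy whose core vertices are good.

\begin{claim}\label{CL:glue}
Let $M_i\in\cM_i$ for $i\in[g]$, and let $f\in M_1$. Then $\cH$ does not contain vertex-disjoint good copies of $(M_1-f)^+,M_2^+,\dots,M_g^+$.
\end{claim}
\begin{proof}
Suppose that it does. Place any vertices isolated in $M_1-f$ on unused good vertices with the same labels. By~\eqref{eq:anywhere}, extend the copies to a copy of $(F_0-f)^+$ in which all of $X$ is good. The induced labelling $\phi$ of $X$ lies in $\Phi$, so it extends to a proper coloring of $\Theta_0$, and hence of $\Theta$.

Suppose that we pick one random vertex from each of some sets $U_j'\subseteq U_j$, with distinct indices $j$ and sizes at least $0.1n/\ell$. By~\eqref{eq:partition}, the expected number of non-adjacent pairs picked is $O(1/\ell)$. So we obtain a clique with probability at least $1/2$.

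Now choose a clique $(c_j)_{j\in[\ell]}$ with $c_j\in U_j$. Then, for each $x\in X$, choose a clique $(c_{x,j})_{j\ne\phi(x)}$ in which $c_{x,j}\in U_j$ is a common neighbor of $x$ and $c_{\phi(x)}$. Each $c_{x,j}$ has at least $|U_j|-0.7n/\ell\ge0.1n/\ell$ candidates. So the tuples obtained form a positive proportion of all tuples of that length. By~\ref{T:box}, they contain a product of disjoint sets $C_j,C_{x,j}$ of size $v(\Theta)$ that avoid our copy of $(F_0-f)^+$ and $X$.

Send a vertex of $\Theta-X$ of color $j$ into $C_{x,j}$ if it comes from $R_x-x^*$ and $j\ne\phi(x)$, and into $C_j$ otherwise. This embeds $\Theta$ in $\Gamma$, and gives a copy of $(F-f)^+$ in $\cH$, a contradiction.
\end{proof}

\textbf{Step 4: admissibility.}
For some $i$, a set $Z$ of at most $v(F^+)$ vertices meets every good copy of a member of $\cP_i^+$. Otherwise we could greedily choose two such copies for each $i$, all disjoint, contrary to Claim~\ref{CL:glue}. The numbering of the parts was arbitrary, so after permuting the labels we may assume that $i=1$.

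\begin{claim}\label{CL:good}
If $x$ is not good and $Z'\not\ni x$ is a bounded set, then $\cH-Z'$ contains a good copy of a member of $\cP^+$.
\end{claim}
\begin{proof}
Fix a set $Y$ of $\lceil1.2n/\ell\rceil$ non-neighbors of $x$, and pick a random $(r-1)$-set $S\not\ni x$. Let $A_1$ be the event that $S$ meets $Y$. Let $A_2$ be the event that $S$ is not transversal and consists of typical ordinary vertices. Their intersection has probability $O(\ell^{-2})$, so by~\eqref{eq:partition},
\[
\mathbb P(A_1\cup A_2)=\frac{1.2(r-1)+\binom{r-1}2}{\ell}+O(\ell^{-3/2})\ge\frac{\binom r2+0.5}{\ell}.
\]
The probability that $S\cup\{x\}\notin\cH$ is at most $1-\mu$. By Claim~\ref{CL:weak}, the probability that $S\cup\{x\}\in\cH$ and $A_1$ holds is $O(\ell^{-3})$. So with probability at least $0.3/\ell$, we have $S\cup\{x\}\in\cH$ and $A_2$ holds. Some such $S$ avoids $Z'$. A non-transversal $k$-subset of $S$ is a member of $\cP$ by~\ref{S:box}, and $S\cup\{x\}$ is its expansion.
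\end{proof}

Thus all vertices outside $Z$ are good. It follows that $|\cH\setminus\cD|=o(n^r)$. Indeed, otherwise~\ref{T:box} gives a large complete $r$-partite subgraph of $\cH\setminus\cD$ that avoids $Z$ and has a single label on each part. By~\ref{S:box}, it contains a good copy of a member of $\cP^+$, contrary to the choice of $Z$. By (a), $|\cD|\le\ex(n,F_-^+)=|\cH|+o(n^r)$, so also $|\cD\setminus\cH|=o(n^r)$.

For $i\ge2$, choose $\tau\in N_i\setminus N$, and add $r-k$ further distinct ordinary labels to it. By~\ref{S:free}, all $r$-sets of the resulting type are in $\cD$, so almost all are in $\cH$. By~\ref{T:box} and the image of~\ref{S:box} under a permutation, $\cH$ has good copies of a member of $\cP_i^+$ avoiding any bounded set.

Claim~\ref{CL:glue} now shows that there is no good copy of $(M-f)^+$ with $f\in M\in\cM_1$. Since $\cP$ has a single-edge member, this also excludes good copies of members of $\cP^+$. By Claim~\ref{CL:good}, every vertex is good. Hence $\cH$ is admissible, and by~\eqref{eq:partition} each label is used $n/\ell+O(\ell^{-3/2})n$ times.

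Finally, suppose that $n<n_0$. Add $n_0-n$ vertices with label $\ell$. Add all transversal $r$-sets with exactly one new vertex and at most two non-ordinary vertices. Every $k$-subset of a new edge is free and has an ordinary vertex, so the result is admissible by~\ref{S:edges}. Each new vertex has degree at least
\[
\left(1-\frac1\ell\binom r2-O(\ell^{-3/2})\right)\binom n{r-1}>\mu\binom{n_0-1}{r-1}.
\]
So the result is $F_-^+$-free and has more edges than $\cH_0$, a contradiction. Therefore $\cH=\cH_0$.
\end{proof}

\subsection{The coloring}
We use one scheme for $t\ge2$ and another for $t=1$. In both, $N$ and $L$ depend only on $k,r$. In both, every $Q\in\cQ$ has a distinguished $(k+1)$-set of vertices, its \textbf{block}, which contains two edges of $Q$.

Choose $\kappa$ large in terms of $k,r$, then $\eps$ small, then $\ell$ large, and finally $n$ large. From now on, constants in $O(\cdot)$ depend only on $k,r$, and heavy means $\kappa$-heavy. Put $m:=n/\ell$. Let $F$ be given by Lemma~\ref{LEM:reduction}, and let $\cH$ be an extremal $F_-^+$-free $r$-graph, labelled as in (b). By (a), no admissible $r$-graph on this labelled set is larger than $\cH$.

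For a $(k+1)$-set $B$, let $\cE_B$ consist of the $r$-sets with exactly $k$ vertices in $B$. Note that
\begin{equation}\label{eq:meet}
\text{every $k$-subset of a member of $\cE_B$ has at least $t$ vertices in $B$.}
\end{equation}
We shall find a family $\cB$ of $\Omega(m^t)$ sets of size $k+1$, any two sharing fewer than $t$ vertices, such that $\cE_B\cap\cH=\emptyset$ for all $B\in\cB$. By~\eqref{eq:meet}, the families $\cE_B$ are then disjoint. Color $\cH$ with distinct colors, each $\cE_B$ with one new color $c_B$, and all other $r$-sets with a further color $0$. We shall verify two properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:P} Every rainbow labelled copy of a member of $\cP^+$ uses color $0$.
\item\label{C:Q} If a rainbow labelled copy of a member of $\cQ^+$ uses $c_B$, then its block is $B$.
\end{enumerate}

These imply Theorem~\ref{THM:lower}. First, there is no rainbow labelled copy of a member of $\cQ^+$. If such a copy used some $c_B$, then by~\ref{C:Q} it would use $c_B$ twice. If it used none, then all but at most one of its edges would lie in $\cH$, contrary to admissibility.

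Now suppose that there is a rainbow $F^+$. Let $f\in F$ correspond to its edge of color $0$, or be arbitrary if there is no such edge. By Lemma~\ref{LEM:reduction}(a), $F-f$ contains a member of $\cP$, contrary to~\ref{C:P}. Hence $\ar(n,F^+)>\ex(n,F_-^+)+|\cB|$, as required.

\subsection{The case \texorpdfstring{$t\ge2$}{t at least 2}}
\textbf{The scheme.}
Put $h:=2k+2$ and $b:=4(h+r)(k+2)$. Let $[\ell_0]$ be the disjoint union of a $(k+1)$-set $A$ and $(k-1)$-sets $I_1,\dots,I_b$, and put
\[
N:=\{I_j\cup\{a\}\colon j\in[b],\ a\in A\}.
\]
A type is free if it is transversal and not in $N$, or if it contains two distinct labels from $A$.

A \textbf{key of index $j$} is a set of type $I_j$. In a labelled $k$-graph, a key $Y$ \textbf{sees} a vertex $x$ if the label of $x$ is in $A$ and $Y\cup\{x\}$ is an edge. It sees a set if it sees all its elements. Let $\cP$ consist of the minimal labelled $k$-graphs that violate one of the following rules.
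\begin{enumerate}[label=(R\arabic*)]
\item\label{R:type} Every edge is free or has its type in $N$.
\item\label{R:one} No key sees two vertices with the same label.
\item\label{R:agree} If two keys see $t$ common vertices, then no two of the vertices seen by at least one of them have the same label.
\item\label{R:far} Two distinct keys of the same index that see $t$ common vertices differ in more than $t$ of their $k-1$ vertices.
\end{enumerate}
A member of $\cQ$ consists of a block of type $A$, two $k$-subsets of the block as edges, and the $h(k+1)$ edges by which $h$ keys of distinct indices see the block.

All these $k$-graphs have at most $L$ vertices for a suitable $L=L(k)$. A permutation preserving $N$ preserves $A$, whose labels have degree $b>k+1$, and permutes the sets $I_j$. This gives~\ref{S:sym}. Conditions~\ref{S:free} and~\ref{S:edges} are immediate, and~\ref{S:box} follows from~\ref{R:type} and~\ref{R:one}. By~\ref{R:type}, joined vertices have distinct labels, which gives~\ref{S:join}.

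\begin{claim}\label{CL:model}
We have $|\cH|\ge|\cD|+\big((b-1)(k+1)-O(\eps)\big)m^{k-1}\binom n{r-k}$.
\end{claim}
\begin{proof}
Take a prime $p$ between $(1-2\eps)m$ and $(1-\eps)m$. For each label in $[\ell_0]$, identify $p$ vertices of that label with $\mathbb F_p$. For $u\in\mathbb F_p^t$, let $B_u$ be the set of type $A$ whose vertex of label $a$ is $\sum_{s=0}^{t-1}u_sa^s$. For distinct $u$, these sets share fewer than $t$ vertices.

Let $G_0$ contain all free $k$-sets that lie in no $B_u$. In addition, let each key $(y_i)_{i\in I_j}\in\mathbb F_p^{k-1}$ see $B_u$ in $G_0$, where $u_s=\sum_{i\in I_j}y_i\,i^s$ for $0\le s<t$.

Rules~\ref{R:type}--\ref{R:agree} clearly hold in $G_0$. Two keys of the same index that give the same $u$ and differ in at most $t$ places are equal, because Vandermonde matrices are invertible. So~\ref{R:far} holds too. Every $Q-f$ with $f\in Q\in\cQ$ has a key seeing the whole block and an edge inside the block, so it does not occur in $G_0$. Thus the $r$-sets all of whose $k$-subsets are in $G_0$ form an admissible $r$-graph.

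This $r$-graph misses at most $(k+1)p^t\binom n{r-k}$ edges of $\cD$, and $p^t\le m^{k-1}$. On the other hand, each of the $b(k+1)p^{k-1}$ non-free edges of $G_0$ extends to an edge by any $r-k$ ordinary vertices with distinct labels. There are $(1-O(1/\ell))\binom n{r-k}$ such extensions. The claim follows from the maximality of $\cH$.
\end{proof}

\textbf{The family $\cB$.}
Let $G$ consist of the heavy $k$-sets of $\cH$ with type in $N$. Since heavy sets can be expanded greedily, $G$ obeys all four rules. By~\ref{R:type}, each edge of $\cH\setminus\cD$ contains a set with type in $N$. Hence $|\cH|\le|\cD|+|G|\binom n{r-k}+O(m^kn^{r-k-1})$, and Claim~\ref{CL:model} gives
\[
|G|\ge\big((b-1)(k+1)-O(\eps)\big)m^{k-1}.
\]
There are $(1+O(\eps))m^{k-1}$ keys of each index, and each sees at most $k+1$ vertices in $G$. Call a key \textbf{full} if it sees $k+1$, and let $z_j$ count the other keys of index $j$. The last inequality gives $\sum_jz_j\le(k+2)m^{k-1}$. By the choice of $b$, some set $J$ of $h+r$ indices has $\sum_{j\in J}z_j\le m^{k-1}/4$.

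Fix a $t$-subset $A_0$ of $A$. There are $(1+O(\eps))m^t$ sets of type $A_0$. By~\ref{R:far}, the keys of index $j$ that see a given one are determined by their vertices in any $k-1-t$ fixed labels. So there are at most $((1+\eps)m)^{k-1-t}$ such keys. Consequently, all but $O(\eps)m^t+z_j/m^{k-1-t}$ sets of type $A_0$ are seen by a full key of index $j$. At least $m^t/2$ of them are therefore seen by a full key of every index in $J$.

By~\ref{R:agree}, the full keys seeing a given $t$-set all see the same set of type $A$. Let $\cB$ consist of the sets of type $A$ that are seen in $G$ by keys of all indices in $J$. Then $|\cB|\ge m^t/2$, and distinct members share fewer than $t$ vertices.

Suppose that $B\in\cB$ and $E\in\cE_B\cap\cH$. Of $h+r$ keys of distinct indices that see $B$, at least $h$ avoid $E$. Expanding their edges greedily, we obtain together with $E$ a labelled copy of some $(Q-f)^+$ in $\cH$. This is impossible, so $\cE_B\cap\cH=\emptyset$.

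\medskip
\textbf{Properties~\ref{C:P} and~\ref{C:Q}.}
By~\eqref{eq:meet} and $t\ge2$, every $k$-subset of a set of color $c_B$ is free. So a labelled copy of a member of $\cP^+$ uses no $c_B$. It does not lie in $\cH$, and~\ref{C:P} follows.

Consider a rainbow labelled copy of a member of $\cQ^+$ that has block $B^*$ and uses $c_B$. This color must be on one of the two edges whose cores lie in $B^*$. Hence $|B\cap B^*|\ge t$ by~\eqref{eq:meet}.

Fix a key $Y$ that sees $B$ in $G$. At most $|Y\cup B|+1=2k+1<h$ edges of the copy have color $0$ or an expansion vertex in $Y\cup B$. So for some key $Y^*$ of the copy, all $k+1$ edges through $Y^*$ lie in $\cH$ and have their expansion vertices outside $Y\cup B$. Add greedy expansions of those sets $Y\cup\{x\}$, $x\in B$, that are not already among their cores. We obtain in $\cH$ the expansion of a $k$-graph in which $Y$ sees $B$ and $Y^*$ sees $B^*$. By~\ref{R:one} and~\ref{R:agree}, $B=B^*$. This proves~\ref{C:Q}, and Theorem~\ref{THM:lower} for $t\ge2$.

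\subsection{The case \texorpdfstring{$t=1$}{t=1}}
Now $r=2k-1$. Here sets of color $c_B$ contain non-free $k$-sets, so $\cP$ has to be chosen in a way that tolerates them.

\medskip
\textbf{The scheme.}
Let $N$ consist of two $k$-sets whose only common label is $1$. The free types are the transversal types outside $N$. Vertices of label $1$ are \textbf{special}, and the \textbf{trace} of a set consists of its special vertices. In a labelled $k$-graph, the \textbf{weight} of a pair is the number of edges whose trace is this pair. A pair is \textbf{strong} if its weight is at least $3k$.

A labelled $k$-graph is \textbf{bad} if one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:comp} The graph of strong pairs has a component with more than $k+1$ vertices.
\item\label{B:count} There are an integer $0\le u\le k(k+1)$, a set $J$ of more than $ku$ non-free edges, and a possibly empty family of disjoint $(k+1)$-sets of special vertices, called \textbf{cells}, such that
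\begin{itemize}
\item every pair inside a cell has weight at least $3k+ku$;
\item at most $u$ special vertices of $\bigcup J$ lie outside the cells;
\item no edge of $J$ lies inside a cell;
\item whenever an edge of $J$ has a trace of size two, some cell contains exactly one vertex of that trace.
\end{itemize}
\end{enumerate}
Let $\cP$ consist of the minimal bad $k$-graphs. A member of $\cQ$ consists of a block of $k+1$ special vertices, two $k$-subsets of the block as edges, and, for each pair in the block, any $3k$ edges with this trace.

In~\ref{B:count} we may assume that $|J|=ku+1$ and that every cell meets $\bigcup J$. So all members of $\cP\cup\cQ$ have at most $L$ vertices for a suitable $L=L(k)\ge3k$. Conditions~\ref{S:free}--\ref{S:edges} are immediate, since permutations preserving $N$ fix the label $1$.

A single non-free edge without special vertices satisfies~\ref{B:count} with $u=0$. A complete $k$-partite $k$-graph of a non-free type, with parts of size $L$, satisfies~\ref{B:comp} if its traces have size two. Otherwise, $k+1$ vertices from each part give~\ref{B:count} with $u=k(k+1)$ and no cells, because $(k+1)^k>k^2(k+1)$. This proves~\ref{S:box}. Finally, in a $\cP$-free $k$-graph, two joined vertices with the same label must be special and form a strong pair. So~\ref{S:join} follows from~\ref{B:comp}.

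\begin{claim}\label{CL:model1}
We have $|\cH|\ge|\cD|+(k/2-O(\eps))\,m\binom n{r-2}$.
\end{claim}
\begin{proof}
Split all but at most $k$ special vertices into groups of size $k+1$. Add to $\cD$ every $r$-set made of a pair inside a group and $r-2$ ordinary vertices with distinct labels. Every non-free $k$-subset of an edge now has as its trace a pair inside a group. This excludes~\ref{B:comp}, and it excludes each $Q-f$, which has an edge with a trace of size $k$. In~\ref{B:count}, every cell would be a group, and no edge could belong to $J$. So this $r$-graph is admissible, and it has the stated size.
\end{proof}

\begin{claim}\label{CL:junk}
All but $O(m^2n^{r-3})$ edges of $\cH\setminus\cD$ have exactly two special vertices.
\end{claim}
\begin{proof}
Consider the edges of $\cH\setminus\cD$ with exactly $j$ special vertices. By~\ref{B:count} with $u=0$, no edge of $\cH$ has a non-free $k$-subset without special vertices. This rules out $j=0$. It also shows that for $j=1$ the edge is transversal, and hence contains a set with type in $N$. By~\ref{B:count} with $u=1$, a special vertex lies in at most $k$ heavy sets of these types. So $j=1$ accounts for $O(mn^{r-k}+m^kn^{r-k-1})=O(m^2n^{r-3})$ edges.

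Let $j\ge3$. Among the edges under consideration, repeatedly delete all edges through an $(r-1)$-set that lies in between $1$ and $\kappa$ of the remaining ones. Each such set has at least two special vertices, so $O(m^2n^{r-3})$ edges are deleted.

Suppose that a nonempty family $\cH'$ remains. Any vertex of any edge of $\cH'$ can be exchanged in at least $\kappa$ ways within $\cH'$, and an exchange preserves whether the vertex is special. Let $S$ be the $k$-graph of all $k$-subsets of edges of $\cH'$. By successive exchanges, $\cH'$ contains the expansion of every subgraph of $S$ on at most $L$ vertices. So $S$ is not bad. We obtain a contradiction in each of three cases.
\begin{itemize}
\item Suppose that $j=r$. Take an $(r-1)$-set and $r$ vertices that each extend it to an edge of $\cH'$. These $2r-1\le k(k+1)$ special vertices span at least $r\binom{2k-2}{k-1}\ge2kr$ edges of $S$. This gives~\ref{B:count} with $u=2r-1$ and no cells.
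\item Suppose that $j<r$ and $k\ge4$. An edge of $\cH'$ has a $k$-subset with exactly $\min\{j,k-1\}\ge3$ special vertices. Exchanging one of its non-special vertices gives more than $k^2$ edges of $S$ with the same trace. This gives~\ref{B:count} with $u=k$ and no cells.
\item Suppose that $j<r$ and $k=3$. Exchanging a non-special vertex shows that every special pair inside an edge of $\cH'$ is strong in $S$. Exchanging a special vertex then gives~\ref{B:comp}.\qedhere
\end{itemize}
\end{proof}

\textbf{The family $\cB$.}
Call a pair \textbf{rich} if it is the trace of more than $\kappa n^{r-3}$ edges of $\cH$. One of these edges avoids any $\kappa$ prescribed other vertices. So, when building an expansion in $\cH$, we can greedily give a rich pair any of the weights required above. By~\ref{B:comp}, each component of the graph of rich pairs has at most $k+1$ vertices.

By Claims~\ref{CL:model1} and~\ref{CL:junk}, there are at least $(k/2-O(\eps))m$ rich pairs. A component other than $K_{k+1}$ has average degree at most $k-2/(k+1)$. Hence all but $O(\eps)m$ special vertices lie in components isomorphic to $K_{k+1}$. Let $\cB$ consist of the vertex sets of these components. They are disjoint, and $|\cB|=\Omega(m)$. An edge of $\cE_B\cap\cH$ would extend greedily to a labelled copy of some $(Q-f)^+$, so $\cE_B\cap\cH=\emptyset$.

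\begin{claim}\label{CL:strong}
In a rainbow labelled copy of $P^+$, for any labelled $k$-graph $P$, no strong pair of $P$ has exactly one vertex in some $B\in\cB$.
\end{claim}
\begin{proof}
Suppose that $xy$ is strong, with $x\in B$ and $y\notin B$. Take $3k$ edges of the copy whose cores have trace $xy$. At most $k$ of them meet $B\setminus\{x\}$, since they can do so only in expansion vertices. By~\eqref{eq:meet}, each of the others lies in $\cH$, or has color $0$, or has the color $c_{B'}$ with $y\in B'$. So at least $2k-2>k$ of them lie in $\cH$ and avoid $B\setminus\{x\}$. Giving the pairs in $B$ weight $4k$ greedily, we find in $\cH$ the expansion of a $k$-graph that satisfies~\ref{B:count} with $u=1$ and the single cell $B$. This contradicts admissibility.
\end{proof}

\textbf{Properties~\ref{C:P} and~\ref{C:Q}.}
If a rainbow labelled copy of a member of $\cQ^+$ uses $c_B$, then its block meets $B$ by~\eqref{eq:meet}. By Claim~\ref{CL:strong}, the block equals $B$. This is~\ref{C:Q}.

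For~\ref{C:P}, suppose that a rainbow labelled copy of $P^+$, with $P\in\cP$, avoids color $0$. We identify the edges of $P$ with the corresponding edges of the copy. If $P$ satisfies~\ref{B:comp}, then by Claim~\ref{CL:strong} its large component avoids $\bigcup\cB$. By~\eqref{eq:meet}, the edges that make its pairs strong lie in $\cH$, a contradiction.

So $P$ satisfies~\ref{B:count}, with some $u$, $J$ and cells. By Claim~\ref{CL:strong}, each cell belongs to $\cB$ or avoids $\bigcup\cB$. Let $B_1,\dots,B_d$ be the members of $\cB$ that are not cells and contain a core vertex of an edge of $J$. Then $d\le u$.

For each $i$, discard the edges that have color $c_{B_i}$ or an expansion vertex in $B_i$. At most $k$ edges are discarded for each $i$. Indeed, $B_i$ contains at most $k$ expansion vertices. Moreover, if an edge of color $c_{B_i}$ uses none of them, then $B_i$ contains at least $k$ core vertices, and at most two edges are discarded.

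Let $J'$ be what remains of $J$, and add $B_1,\dots,B_d$ to the cells. Then $|J'|>k(u-d)$, and at most $u-d$ special core vertices of $J'$ lie outside the cells. No edge of $J'$ has its core inside a new cell $B_i$, since it would have color $c_{B_i}$. The condition on traces of size two still holds.

All edges of $J'$ lie in $\cH$. To see this, suppose that one has color $c_B$. By~\eqref{eq:meet} its core meets $B$, and since it was not discarded, $B$ is an old cell. Then $B$ consists of core vertices, so the core of this edge lies inside $B$, which~\ref{B:count} forbids.

Each pair in a cell outside $\cB$ retains weight at least $3k+k(u-d)$, and by~\eqref{eq:meet} the edges providing this weight lie in $\cH$. The pairs in the other cells are rich, so we can give them this weight greedily with fresh edges of $\cH$. Thus $\cH$ contains the expansion of a $k$-graph that satisfies~\ref{B:count} with $u-d$ in place of $u$. This contradiction proves~\ref{C:P} and completes the proof of Theorem~\ref{THM:lower}.\qed

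\section{Concluding remarks}
$\bullet$ Liu--Song~\cite{LS} asked whether $\ar(n,G)-\ex(n,G_-)$ can be $\Omega(n^{r-\delta})$ for an $r$-graph $G$, with $\delta>0$ arbitrarily small. By Theorem~\ref{THM:upper}, this difference is $O(n^{r-2})$ for every expansion of a hypergraph of smaller uniformity. For $r\ge4$, Theorem~\ref{THM:lower} with $k=r-1$ shows that the order $n^{r-2}$ occurs. A positive answer would therefore require hypergraphs that are not expansions.

\medskip\noindent
$\bullet$ Our proof of Theorem~\ref{THM:lower} needs $k\ge3$, already in~\eqref{eq:pi}. For $3$-uniform expansions of graphs, Theorem~\ref{THM:upper} bounds the difference by $O(n)$, and Proposition~\ref{PROP:graph} shows that no general removal statement can give more. This leaves one case open.

\begin{problem}
Is there a graph $F$ for which $\ar(n,H_F^3)-\ex(n,H_{F_-}^3)$ is unbounded? Can it be linear in $n$?
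\end{problem}

\end{document}
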